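\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\title[Periodic sequences, ST and BPIT]{Periodic sequences and the independence of Stone's theorem from the Boolean Prime Ideal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\ST}{\textbf{ST}}
\newcommand{\BPIT}{\textbf{BPIT}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\keywords{paracompact, metacompact, permutation model, Boolean Prime Ideal Theorem, Ramsey's theorem}
\subjclass[2020]{03E25, 03E35, 54A35, 54D20, 54E35}

\begin{abstract}
Corson showed that the Boolean Prime Ideal Theorem is consistent with the existence of a rational-valued metric space which is not metacompact, and hence not paracompact. We give a short proof using a different permutation model. Its atoms are the periodic sequences of rationals, and the distance between two sequences is the proportion of places at which they differ. The only combinatorial input is Ramsey's theorem.
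\end{abstract}

\maketitle

\section{Introduction}

By a \emph{refinement} of an open cover $\mathcal{V}$ of a topological space we mean an open cover each of whose members lies inside a member of $\mathcal{V}$. A cover is \emph{point finite} when no point lies in infinitely many of its members, and \emph{locally finite} when each point has a neighborhood meeting only finitely many of them. A space is \emph{metacompact} when all of its open covers admit point finite refinements, and \emph{paracompact} when they all admit locally finite ones. Paracompact spaces are clearly metacompact.

Write $\BPIT$ for the Boolean Prime Ideal Theorem: each proper ideal of a Boolean algebra is contained in a prime ideal. This principle does not imply the axiom of choice. That was shown by Halpern \cite{H} for ZFA, set theory with atoms, and by Halpern and L\'evy \cite{HL} for ZF.

Write $\ST$ for Stone's theorem \cite{St} that all metric spaces are paracompact. Good, Tree and Watson \cite{GTW} proved that $\ST$ does not follow from ZF with dependent choices, and asked whether it follows from $\BPIT$. Corson \cite{C} settled the question with the following result and its transfer to ZF.

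\begin{theorem}[Corson]\label{main}
Some permutation model $\mathcal{N}$ of ZFA satisfies both of the following:
\begin{enumerate}
\item $\BPIT$;
\item there is a non-metacompact metric space with only rational distances (so $\ST$ is false).
\end{enumerate}
\end{theorem}

Corson takes the ordered rational Urysohn space, a Fra\"iss\'e limit, as the set of atoms. He obtains (1) by combining Ne\v{s}et\v{r}il's Ramsey theorem for ordered metric spaces \cite{N}, the Kechris--Pestov--Todor\v{c}evi\'c correspondence \cite{KPT}, and a theorem of Blass \cite{B} on extremely amenable groups. Ma\v{s}ulovi\'c \cite{M} has given a shorter proof of Ne\v{s}et\v{r}il's theorem, which rests on the Graham--Rothschild theorem.

Our proof needs none of these results. We use an explicit metric space, acted on by an increasing union of finite powers of $\Aut(\Q,<)$. Any finitely many group elements lie in one such power, so (1) reduces to Ramsey's original theorem. Each group element is also a product of commuting factors which move points very little, and this gives (2) in a few lines.

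Several ingredients are borrowed. The passage from Ramsey's theorem to an invariant prime ideal is Halpern's method \cite{H}; see also \cite{B}, and Pestov's fixed point theorem for $\Aut(\Q,<)$ \cite{Pe}. Our group is a periodic version of the step function groups of Hartman and Mycielski \cite{HM}, with a different topology. The cover by balls of radius $\frac12$, the plan of moving a member of a refinement by a symmetry, and the route to ZF are as in \cite{C}.

Section \ref{model} constructs $\mathcal{N}$, proves (1) and (2), and ends with the passage to ZF.

\section{The model $\mathcal{N}$ and its properties}\label{model}

We work in a model $\mathcal{M}$ of ZFA + AC whose set $A$ of atoms is countably infinite; see \cite[Chapter 4]{J} for the basics of permutation models. Label the atoms bijectively by the periodic sequences $\Z\to\Q$, and write $a(t)$ for the $t$-th term of the label of $a$. Let $G$ be the group of periodic sequences $g:\Z\to\Aut(\Q,<)$ under termwise composition. It acts faithfully on $A$ by
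\[
(ga)(t)=g(t)\bigl(a(t)\bigr).
\]
Let $\mathcal{N}$ be the permutation model determined by $G$ and finite supports. Thus a set belongs to $\mathcal{N}$ exactly when its members do and it is fixed by the pointwise stabilizer $\fix(B)$ of some finite $B\subseteq A$.

For finite $E\subseteq\Q$ put
\[
G_E=\{g\in G\mid g(t)\text{ fixes $E$ pointwise for every }t\in\Z\}.
\]
This is the pointwise stabilizer of the constant sequences with values in $E$. Conversely, the members of a finite $B\subseteq A$ take their values in some finite $E$, and then $G_E\leq\fix(B)$. We may therefore use finite sets of rationals as supports: we say that $E$ \emph{supports} $x$ if $G_E$ fixes $x$.

\subsection{$\BPIT$ holds in $\mathcal{N}$}

Let $[X]^k$ denote the set of $k$-element subsets of $X$. Ramsey's theorem \cite{R} says that any finite coloring of $[\omega]^k$ is constant on $[Y]^k$ for some infinite $Y\subseteq\omega$. We use its familiar product form.

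\begin{lemma}\label{ramsey}
Let $J_1,\ldots,J_r$ be countably infinite sets and let $k_1,\ldots,k_r,m\in\omega$. Any finite coloring of $\prod_i[J_i]^{k_i}$ is constant on $\prod_i[Y_i]^{k_i}$ for some $m$-element sets $Y_i\subseteq J_i$.
\end{lemma}

\begin{proof}
We may assume that every $J_i$ is $\omega$. Color each subset of $\omega$ of size $k_1+\cdots+k_r$ by cutting it into consecutive blocks of sizes $k_1,\ldots,k_r$ and taking the color of the tuple of blocks. Ramsey's theorem gives an infinite homogeneous set. Choose $m$-element subsets $Y_1,\ldots,Y_r$ of it, each lying entirely below the next.
\end{proof}

Let $\B$ be a Boolean algebra in $\mathcal{N}$ and let $I\in\mathcal{N}$ be a proper ideal of $\B$. Let $E$ support $\B$, its operations, and $I$. In $\mathcal{M}$, the prime ideals containing $I$ form a nonempty, compact, $G_E$-invariant subset $S$ of $2^{\B}$. It is enough to find a member of $S$ fixed by $G_E$, since such an ideal belongs to $\mathcal{N}$. By compactness it is enough, given finite sets $F\subseteq G_E$ and $D\subseteq\B$, to find $P\in S$ such that
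\begin{equation}\label{goal}
gb\in P\iff b\in P\qquad\text{for all }g\in F\text{ and }b\in D.
\end{equation}

Let $n\geq1$ be a common period of the members of $F$, and let $H$ be the group of $n$-periodic members of $G_E$. Below, $t$ ranges over $\{0,\ldots,n-1\}$ and $J$ ranges over the finitely many open intervals into which $E$ cuts $\Q$. To specify $h\in H$ is to choose independently, for each pair $(t,J)$, an order automorphism $h(t)\upharpoonright J$ of $J$. Recall that such an automorphism can carry any finite subset of $J$ onto any other of the same size.

Fix $P_0\in S$ and a finite $C\subseteq\Q$ supporting every member of $D$. Consider the surjection
\[
\pi:H\to\prod_{t,J}[J]^{|C\cap J|},\qquad \pi(h)=\bigl(h(t)[C\cap J]\bigr)_{t,J}.
\]
If $\pi(h)=\pi(h')$, then the increasing maps $h(t)$ and $h'(t)$ agree on $C$ for every $t$. Hence $h^{-1}h'\in G_C$, and so $hb=h'b$ for all $b\in D$. We thus obtain a well-defined finite coloring of the product by giving $\pi(h)$ the color
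\[
\{b\in D\mid hb\in P_0\}.
\]

Let $C'$ be the union of $C$ and the finitely many sets $g(t)[C]$ with $g\in F$. Lemma \ref{ramsey} gives homogeneous sets $Y_{t,J}\subseteq J$ of size $|C'|$. Choose $h\in H$ with $h(t)[C'\cap J]\subseteq Y_{t,J}$ for all $t$ and $J$. For $g\in F$, the $(t,J)$ entries of both $\pi(h)$ and $\pi(hg)$ are subsets of $Y_{t,J}$, so these two tuples have the same color. In other words, $hgb\in P_0\iff hb\in P_0$ for all $b\in D$. Therefore $P=h^{-1}P_0\in S$ satisfies \eqref{goal}, and part (1) of Theorem \ref{main} is proved.

\subsection{$\ST$ fails in $\mathcal{N}$}

For $a,a'\in A$ with a common period $n$, let
\[
\delta(a,a')=\frac1n\,\bigl|\{0\leq t<n\mid a(t)\neq a'(t)\}\bigr|.
\]
This does not depend on the choice of $n$, and computing over a common period shows that $\delta$ is a rational-valued metric. It is $G$-invariant because each $g(t)$ is a bijection. So $(A,\delta)$ is in $\mathcal{N}$, and so is its cover by all open balls of radius $\frac12$.

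Assume that this cover has a point finite refinement $\mathcal{O}\in\mathcal{N}$, and let $E\neq\emptyset$ support $\mathcal{O}$. Put $p=\max E$, and define $\gamma\in\Aut(\Q,<)$ by $\gamma(x)=x$ for $x\leq p$ and $\gamma(x)=2x-p$ for $x\geq p$. Let $a$ be the constant sequence with value $p+1$. Choose $O\in\mathcal{O}$ containing $a$, and $n\geq1$ so large that $O$ contains every point at distance at most $\frac1n$ from $a$. For $0\leq i<n$ define $a_i\in A$ and $g_i\in G_E$ by
\[
a_i(t)=\begin{cases}p&\text{if }t\equiv i\pmod n,\\ p+1&\text{otherwise,}\end{cases}
\qquad
g_i(t)=\begin{cases}\gamma&\text{if }t\equiv i\pmod n,\\ \mathrm{id}&\text{otherwise.}\end{cases}
\]

Since $\delta(a,a_i)=\frac1n$, we have $a_i\in O$. Now $g_i$ fixes both $a_i$ and $\mathcal{O}$, so it permutes the finitely many members of $\mathcal{O}$ containing $a_i$. Hence there is $k\geq1$ such that $g_i^kO=O$ for all $i<n$. It follows that $O$ contains
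\[
a'=g_0^kg_1^k\cdots g_{n-1}^k\,a,
\]
which is the constant sequence with value $\gamma^k(p+1)=p+2^k$. But $\delta(a,a')=1$, while $O$ lies in an open ball of radius $\frac12$. This contradiction completes the proof of Theorem \ref{main}.

\subsection{Transfer to ZF}

This step is routine, and we take it in the same way as \cite{C}. For a set $X$ let $R_0(X)=X$, let $R_{\alpha+1}(X)=R_\alpha(X)\cup\mathcal{P}(R_\alpha(X))$, and take unions at limit ordinals.

\begin{definition}
Call the sentence $\exists X\,\Phi(X)$ \emph{boundable} if, for some absolutely definable ordinal $\alpha$, ZFA proves that $\Phi(X)$ is equivalent to its relativization to $R_\alpha(X)$.
\end{definition}

We quote the following case of Pincus's transfer theorem \cite{P1,P2}; see also \cite[Note 103]{HR} and \cite[Theorem 3.1]{FB}.

\begin{proposition}[Pincus]\label{pincus}
If a boundable sentence and $\BPIT$ hold together in a permutation model, then they hold together in a model of ZF.
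\end{proposition}

Let $\Phi(X)$ say that, for some rational-valued metric on $X$, some open cover has no point finite refinement. This formula treats the members of $X$ only as points. Its quantifiers range over points, natural and rational numbers, maps $X\times X\to\Q$, subsets of $X$, families of subsets of $X$, and finite sequences of subsets of $X$ (to express finiteness). All these objects lie in $R_{\omega+\omega}(X)$, since that set contains $X$, $\omega$ and $\Q$ and is closed under forming pairs, products, power sets and subsets of the sets built from them. So $\exists X\,\Phi(X)$ is boundable, with $\alpha=\omega+\omega$.

By Theorem \ref{main} and Proposition \ref{pincus}, if ZF is consistent then so is ZF + $\BPIT$ together with the existence of a rational-valued metric space which is not metacompact.

\begin{thebibliography}{99}

\bibitem{B} A. Blass, \emph{Partitions and permutation groups}, in: Model Theoretic Methods in Finite Combinatorics, Contemp. Math. 558, Amer. Math. Soc., 2011, 453--466.

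\bibitem{C} S. M. Corson, \emph{The independence of Stone's Theorem from the Boolean Prime Ideal Theorem}, Proc. Amer. Math. Soc. 148 (2020), 5381--5386.

\bibitem{FB} D. J. Fern\'andez-Bret\'on, \emph{Hindman's Theorem in the hierarchy of choice principles}, arXiv:2203.06156.

\bibitem{GTW} C. Good, I. J. Tree and W. S. Watson, \emph{On Stone's theorem and the Axiom of Choice}, Proc. Amer. Math. Soc. 126 (1998), 1211--1218.

\bibitem{H} J. D. Halpern, \emph{The independence of the axiom of choice from the Boolean prime ideal theorem}, Fund. Math. 55 (1964), 57--66.

\bibitem{HL} J. D. Halpern and A. L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 83--134.

\bibitem{HM} S. Hartman and J. Mycielski, \emph{On the imbedding of topological groups into connected topological groups}, Colloq. Math. 5 (1958), 167--169.

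\bibitem{HR} P. Howard and J. E. Rubin, \emph{Consequences of the Axiom of Choice}, Math. Surveys Monogr. 59, Amer. Math. Soc., 1998.

\bibitem{J} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{KPT} A. S. Kechris, V. G. Pestov and S. Todor\v{c}evi\'c, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.

\bibitem{M} D. Ma\v{s}ulovi\'c, \emph{Pre-adjunctions and the Ramsey property}, European J. Combin. 70 (2018), 268--283.

\bibitem{N} J. Ne\v{s}et\v{r}il, \emph{Metric spaces are Ramsey}, European J. Combin. 28 (2007), 457--468.

\bibitem{Pe} V. G. Pestov, \emph{On free actions, minimal flows, and a problem by Ellis}, Trans. Amer. Math. Soc. 350 (1998), 4149--4165.

\bibitem{P1} D. Pincus, \emph{Zermelo-Fraenkel consistency results by Fraenkel-Mostowski methods}, J. Symbolic Logic 37 (1972), 721--743.

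\bibitem{P2} D. Pincus, \emph{Adding dependent choice}, Ann. Math. Logic 11 (1977), 105--145.

\bibitem{R} F. P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) 30 (1930), 264--286.

\bibitem{St} A. H. Stone, \emph{Paracompactness and product spaces}, Bull. Amer. Math. Soc. 54 (1948), 977--982.

\end{thebibliography}

\end{document}
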